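\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{claim}[subsection]{Claim}
\theoremstyle{definition}
\newtheorem{examples}[subsection]{Examples}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\cE{\mathcal{E}}
\def\cA{\mathcal{A}}
\def\fM{\mathfrak{M}}
\def\fN{\mathfrak{N}}
\def\fW{\mathfrak{W}}
\def\EM{\cE^{[\fM]}}
\def\EuM{\cE^{[\underline{\fM}]}}
\def\EtM{\cE^{[\widetilde{\fM}]}}

\title[Composition with a fixed mapping]{Composition with a fixed mapping in ultradifferentiable classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every positive sequence $M$ we determine the mappings $g$ such that $f\mapsto f\circ g$ preserves the Denjoy--Carleman class $\cE^{[M]}$ of Beurling or Roumieu type. If the class contains the real analytic functions, a function $g$ has this property if and only if $g$ and $1/(1+g^2)$ belong to the class, and a diffeomorphism of intervals has it if and only if $g$ and $g^{-1}$ do. For such classes we also describe the units and the functions $f$ for which $g\mapsto f\circ g$ preserves the class, and we allow weight matrices and weight functions in place of $M$.
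\end{abstract}

\maketitle

\section{Introduction}

A class of smooth mappings is stable under composition if all its members can be substituted into one another. This paper asks what remains if the class is not stable: which individual mappings can still be substituted, and how can they be recognized?

Let $M=(M_k)$ be a positive sequence. The Denjoy--Carleman classes consist of the smooth $f$ whose derivatives of order $k$ are $O(\rho^k k!\,M_k)$ on each compact set, for some $\rho>0$ in the Roumieu case $\cE^{\{M\}}$ and for all $\rho>0$ in the Beurling case $\cE^{(M)}$. The symbol $\cE^{[M]}$ covers both.

Rainer and Schindl \cite[Theorem~3.2]{RS14} considered classes $\cE^{[M]}$ which contain $C^\omega$ and are stable under derivation. They showed that stability under composition, holomorphic closedness, and inverse closedness are equivalent. These properties hold precisely if the weakly log-convex minorant of $M$ has almost increasing roots, or equivalently the Fa\`a di Bruno property (FdB). They proved corresponding results for weight matrices $\fM$ and weight functions $\omega$, and added stability under inversion and under solving differential equations in \cite{RS16}. The criterion for inverse closedness goes back to \cite{Rudin,Bruna,Siddiqi}, and non-quasianalytic weight functions were treated in \cite{FG}. In the Roumieu case P\"oschel \cite{Poeschel} characterized inverse closedness and stability under composition separately, without stability under derivation. All these theorems concern the class as a whole.

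We prove that the equivalences hold \emph{for each single mapping}, whether or not the class is stable. Put
\[
\underline M_j:=\inf_{k\ge j}M_k^{j/k}.
\]
If $C^\omega\subseteq\cE^{[M]}$, then for every smooth real function $g$
\begin{equation}\label{eq:main}
\begin{split}
f\circ g\in\cE^{[M]}\text{ for all }f\in\cE^{[M]}
&\iff f\circ g\in\cE^{[M]}\text{ for all }f\in C^\omega\\
&\iff g,\ \frac1{1+g^2}\in\cE^{[M]}\\
&\iff g\in\cE^{[\underline M]}.
\end{split}
\end{equation}
For a diffeomorphism of intervals a further equivalent condition is that $g$ and its inverse $g^{-1}$ are of class $\cE^{[M]}$. See Theorem~\ref{thm:main}, which is stated for mappings and for weight matrices. The theorem of Rainer and Schindl is the case in which every $g\in\cE^{[M]}$ satisfies \eqref{eq:main}, see Corollary~\ref{cor:class}. We assume neither log-convexity nor stability under derivation. Theorem~\ref{thm:small} describes the mappings with the first property in \eqref{eq:main} also when $C^\omega\not\subseteq\cE^{[M]}$, so that they are determined for every positive sequence.

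The necessity proofs in the papers just cited use specially constructed test functions or the topology of the whole algebra, and give no information on a prescribed $g$. We use geometric function theory instead. If $g$, $1/(g-a)$, and $1/(g-b)$ lie in the class, then the Taylor polynomials of $g$ omit $a$ and $b$ on suitable disks, and Schottky's theorem applies. If $g$ and $g^{-1}$ lie in the class, then the Taylor polynomials are univalent on suitable disks, and Koebe's theorem applies. The univalence comes from a rigidity property of almost inverse polynomials, Proposition~\ref{prop:rigid}. Both results are sharp: one omitted value does not suffice, and the statement on inverses fails in dimension two, see Examples~\ref{ex}. Theorem~\ref{thm:units} says exactly what one omitted value gives.

We also solve the problem in which the outer function is fixed. Theorem~\ref{thm:left} describes the $F$ such that $g\mapsto F\circ g$ maps a class $\EM\supseteq C^\omega$ into an arbitrary class $\cE^{[\fN]}$.

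Section~\ref{sec:w} contains the definitions and the sufficiency part of \eqref{eq:main}. Reciprocals and inverse functions are studied in Sections~\ref{sec:rec} and~\ref{sec:inv}. The main theorem follows in Section~\ref{sec:right}. Section~\ref{sec:left} deals with outer functions and Section~\ref{sec:om} with weight functions.

\subsection*{Notation and conventions}
Within one statement, square brackets are to be read either as $(\ )$ throughout or as $\{\ \}$ throughout. The sets $U\subseteq\R^n$ and $V\subseteq\R^m$ are open. For smooth $f$ and compact $K$ we put
\[
|f|_{k,K}:=\sup_{x\in K}\frac{\|f^{(k)}(x)\|}{k!},
\]
with the norm of $k$-linear mappings. We write $d_v$ for directional derivatives and $K_\delta$ for the closed $\delta$-neighborhood of $K$. It is understood that $0<\delta\le1$ and that $K_\delta$ lies in the domain under consideration. $T_ku$ is the Taylor polynomial of order $k$ of $u$ at $0$. The value of $C$ may change from line to line.

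A class is \emph{inverse closed} if it contains $1/g$ for each of its nowhere vanishing functions $g$. It is \emph{holomorphically closed} if it contains $f\circ g$ for each of its real functions $g$ and each $f$ holomorphic near the range of $g$.

\section{Weight matrices and $[\fM]$-ultradifferentiable functions}\label{sec:w}

\subsection{Weight matrices}
In this paper a \emph{weight matrix} is any family $\fM=\{M^\lambda\in\R_{>0}^\N:\lambda\in\Lambda\}$, $\emptyset\ne\Lambda\subseteq\R$, with $M^\lambda\le M^\mu$ for $\lambda\le\mu$. A single sequence is a matrix with one row. We write $m_k=M_k^{1/k}$, $m^\lambda_k=(M^\lambda_k)^{1/k}$, and
\[
\|f\|^M_{K,\rho}:=\sup_{k\in\N}\frac{|f|_{k,K}}{\rho^kM_k}.
\]
A smooth $f$ on $U$ is of class $\cE^{\{\fM\}}$ if for each compact $K\subseteq U$ we have $\|f\|^{M^\lambda}_{K,\rho}<\infty$ for some $\lambda$ and $\rho$. It is of class $\cE^{(\fM)}$ if this holds for all $K$, $\lambda$, and $\rho>0$. The inclusion $C^\omega\subseteq\EM$ is expressed by the condition $(\fM_{[C^\omega]})$, that is,
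\[
(\fM_{\{C^\omega\}})\quad\exists\lambda:\ \liminf_k m_k^\lambda>0,
\qquad\qquad
(\fM_{(C^\omega)})\quad\forall\lambda:\ \lim_k m^\lambda_k=\infty .
\]
Under $(\fM_{\{C^\omega\}})$ we discard the rows with $\liminf m_k^\lambda=0$, which does not change the class. \emph{Except in Theorem~\ref{thm:small}, the matrix $\fM$ (or $\{M\}$) is assumed to satisfy $(\fM_{[C^\omega]})$.}

\subsection{Regularizations}\label{ssec:reg}
A sequence $M$ is \emph{weakly log-convex} if $(k!M_k)$ is log-convex. The largest weakly log-convex minorant $M^{\flat(c)}$ of $M$ is given by
\[
k!\,M^{\flat(c)}_k=\sup_{t>0}\frac{t^k}{\mathcal T_M(t)},\qquad \mathcal T_M(t):=\sup_{k\in\N}\frac{t^k}{k!M_k}.
\]
The following two results will be used in applications, but not in the proof of Theorem~\ref{thm:main}.
\begin{enumerate}
\item Replacing each row $M^\lambda$ by $(M^\lambda)^{\flat(c)}$ does not change $\EM$, see \cite{Cartan} and \cite[2.14, 2.15, 4.5]{RS14}.
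\item If $M$ is weakly log-convex, then $\cE^{[M]}\subseteq\cE^{[N]}$ holds if and only if it holds on $\R$, and if and only if $\sup_k(M_k/N_k)^{1/k}<\infty$, see \cite[2.12]{RS14}.
\end{enumerate}
If $\liminf m_k>0$ we define $\underline M_0=\widetilde M_0=1$ and
\[
\underline M_j:=\inf_{k\ge j}m_k^j,\qquad \widetilde M_j:=\inf_{k\ge j}k\,m_k^j,\qquad j\ge1.
\]
The roots of $\underline M$ form the largest increasing minorant of $(m_k)$; this minorant is also used in \cite{Fuerdoes}. Working row by row we get matrices $\underline\fM$ and $\widetilde\fM$. They inherit $(\fM_{[C^\omega]})$, and
\[
\EuM\subseteq\EtM\subseteq\EM,\qquad \underline{\underline\fM}=\underline\fM .
\]

\subsection{Admissible sequences}
We call a sequence $R=(R_k)_{k\ge1}$ with $R_k\ge1$ \emph{admissible} if $R_k=O(m^\lambda_k)$ for some $\lambda$ (Roumieu case), respectively $R_k=o(m_k^\lambda)$ for all $\lambda$ (Beurling case). Constant sequences are admissible, and so is $C\max\{R,R'\}$ if $R,R'$ are and $C\ge1$. This notion lets us treat both cases at once.

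\begin{lemma}\label{lem:adm}
A smooth mapping $f$ is of class $\EM$, $\EuM$, or $\EtM$ if and only if for each compact $K$ there is an admissible $R$ such that, respectively,
\begin{enumerate}
\item[(a)] $|f|_{k,K}\le R_k^k$ for all $k\ge1$,
\item[(b)] $|f|_{j,K}\le R_k^j$ for all $1\le j\le k$,
\item[(c)] $|f|_{j,K}\le kR_k^j$ for all $1\le j\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) consider $R_k=\max\{1,|f|_{k,K}^{1/k}\}$. Put $c_k=1$ in case (b) and $c_k=k$ in case (c), and let $L^\lambda_j=\inf_{k\ge j}c_k(m_k^\lambda)^j$. If $|f|_{j,K}\le c_kR_k^j$ for $j\le k$, and $R_k\le\rho m_k^\lambda$ for $k\ge k_0$, then $|f|_{j,K}\le\rho^jL_j^\lambda$ for $j\ge k_0$.

Conversely, let $R_k$ be the maximum of $1$ and the numbers $(|f|_{j,K}/c_k)^{1/j}$, $1\le j\le k$. If $\|f\|^{L^\lambda}_{K,\rho}<\infty$, then $|f|_{j,K}\le(2\rho)^jL_j^\lambda$ for all but finitely many $j$. Hence $R_k\le\max\{C,2\rho m_k^\lambda\}$ for all $k$.
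\end{proof}

\subsection{Classical estimates}
If $k\ge1$ and $|u^{(k)}|\le k!\beta$ on $[-s,s]$, then by Taylor's formula
\begin{equation}\label{eq:T}
|u-T_ku|\le2\beta s^k,\qquad|u'-(T_ku)'|\le2k\beta s^{k-1}\qquad\text{on }[-s,s].
\end{equation}
Bernstein's lemma gives, for complex polynomials $p$ of degree at most $d$,
\begin{equation}\label{eq:B}
\max_{|z|\le s}|p(z)|\le(3s)^d\max_{[-1,1]}|p|,\qquad s\ge1.
\end{equation}
By polarization,
\begin{equation}\label{eq:P}
\|f^{(k)}(x)\|\le e^k\sup_{|v|=1}|d_v^kf(x)|.
\end{equation}
Fa\`a di Bruno's formula yields the following bound, which has $2^{k-1}$ terms:
\begin{equation}\label{eq:F}
|f\circ g|_{k,K}\le\sum_{j=1}^k\ \sum_{\alpha\in\N_{>0}^j,\,|\alpha|=k}|f|_{j,g(K)}\prod_{i=1}^j|g|_{\alpha_i,K}.
\end{equation}
Finally, we recall:
\begin{enumerate}
\item[(U)] If $p'(\zeta)\ne0$ and $|p'-p'(\zeta)|\le|p'(\zeta)|/2$ on the disk $D(\zeta,s)$, then $p$ is injective there and its image contains $D(p(\zeta),s|p'(\zeta)|/2)$.
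\end{enumerate}

The next lemma is an interpolation inequality of Cartan--Gorny type. The exponent $j-1$ corresponds to Komatsu's condition in \cite{Komatsu}. We obtain it by interpolating from the second derivative upwards.

\begin{lemma}\label{lem:shift}
Let $f$ be of class $\EM$ and let $K$ be compact. There are $C\ge1$ and an admissible $R$ such that, with $S_k:=R_k^{k/(k-1)}$,
\[
|f|_{j,K}\le C^kS_k^{j-1},\qquad 1\le j\le k,\quad k\ge2.
\]
If $f$ is of class $\EuM$, then $C^k$ can be replaced by $C^j$.
\end{lemma}

\begin{proof}
We may assume that $f$ is scalar and $j\ge3$. Let $l\ge j$, $X\ge\max\{1,|f|_{l,K_\delta}\}$, and $r=\delta X^{-1/(l-2)}$. For $x\in K$ and $|v|=1$ the function
\[
u(t)=r^{-2}\big(f(x+rtv)-f(x)-rt\,d_vf(x)\big)
\]
satisfies $|u|\le A:=|f|_{2,K_\delta}$ and $|u^{(l)}|\le l!$ on $[-1,1]$. By \eqref{eq:T}, \eqref{eq:B}, and Cauchy's estimates, the coefficients of $T_lu$ are bounded by $3^l(A+2)$. So \eqref{eq:P} gives
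\[
|f|_{j,K}\le C^lX^{(j-2)/(l-2)},
\]
where $C$ depends only on $A$ and $\delta$.

Choose $R$ as in \ref{lem:adm}(a) for $K_\delta$, and take $l=k$ and $X=R_k^k=S_k^{k-1}$. The first assertion follows, since $(k-1)(j-2)\le(k-2)(j-1)$. For the second choose $R$ as in \ref{lem:adm}(b). If $2j>k$, use the first assertion and $C^k\le C^{2j}$. If $2j\le k$, take $l=2j$ and $X=R_k^{2j}$. Then
\[
|f|_{j,K}\le C^{2j}R_k^{j(j-2)/(j-1)}\le C^{2j}S_k^{j-1}.\qedhere
\]
\end{proof}

Since $S_k^{j-1}\le R_k^j$ for $j\le k$, the lemma and the Leibniz rule show that $\EM(U)$ is an algebra.

\begin{proposition}\label{prop:suff}
Let $g:U\to V$ be of class $\EuM$.
\begin{enumerate}
\item If $f\in\EM(V)$, then $f\circ g\in\EM(U)$.
\item If $g$ is a diffeomorphism of intervals, then $g^{-1}$ is of class $\EM$.
\end{enumerate}
\end{proposition}

Applied to $\underline\fM$ in place of $\fM$, this shows that $\EuM$ is stable under composition and under inversion in one variable.

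\begin{proof}
(1) Use Lemma~\ref{lem:shift} for $g$ on $K$ and for $f$ on $g(K)$, with common $C$ and $R$. For $k\ge2$ each term in \eqref{eq:F} is at most $C^kS_k^{j-1}\cdot C^kS_k^{k-j}=(C^2R_k)^k$.

(2) Let $h=g^{-1}$, let $C,R$ be as in Lemma~\ref{lem:shift} for $g$ on $K$, and choose $A\ge1$ with $|g'|\ge1/A$ on $K$. For $x\in K$ and $r>0$ the functions
\begin{equation}\label{eq:GH}
G(t)=\frac{g(x+rt)-g(x)}{rg'(x)},\qquad H(w)=\frac{h(g(x)+rg'(x)w)-x}{r}
\end{equation}
are inverse to each other, with $G(0)=0$ and $G'(0)=1$. Let $k\ge2$ and $r=1/(AC^2S_k)$. The coefficients of $p=T_kG$ are then bounded by $1$, so $|p'-1|\le1/2$ on $D(0,1/8)$. By (U), $p^{-1}$ is holomorphic and bounded by $1$ on $D(0,1/16)$. As $T_kH=T_k(p^{-1})$, we get $|H^{(k)}(0)|\le16^kk!$. Thus
\[
|h|_{k,g(K)}\le(16A)^kr^{1-k}\le(16A^2C^2R_k)^k.\qedhere
\]
\end{proof}

\section{Reciprocals in $\EM$}\label{sec:rec}

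\begin{lemma}\label{lem:zero}
Let $A\ge1$, $0<\varepsilon\le1/(80A)$, and $k\ge1$. Let $u:[-1,1]\to\C\setminus\{0\}$ be smooth. Suppose that $u$ and $1/u$ are bounded by $A$ and that their $k$th derivatives are bounded by $k!\varepsilon^k$. Then $T_ku$ has no zero in the closed unit disk.
\end{lemma}

\begin{proof}
Let $P=T_ku$ and $Q=T_k(1/u)$. On $[-1,1]$ we have, by \eqref{eq:T},
\[
|PQ-1|\le|P|\,|Q-1/u|+|1/u|\,|P-u|\le8A\varepsilon^k.
\]
The degree of $PQ-1$ is at most $2k$. So \eqref{eq:B} gives $|PQ-1|\le8A(9\varepsilon)^k<1$ on the closed unit disk.
\end{proof}

We shall use Schottky's theorem: for each $A$ there is $B\ge1$ such that every holomorphic $\phi:D(0,1)\to\C\setminus\{0,1\}$ with $|\phi(0)|\le A$ satisfies $|\phi(z)|\le B$ for $|z|\le1/2$.

\begin{theorem}\label{thm:picard}
Let $g:U\to\C$ be smooth and let $a,b\in\C\setminus g(U)$ be distinct. Then $g$, $1/(g-a)$, and $1/(g-b)$ are all of class $\EM$ if and only if $g$ is of class $\EuM$.
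\end{theorem}

Thus the spectrum of an element $g$ of the algebra $\EM(U,\C)$ obeys an alternative of Picard type: it equals $g(U)$, or it omits at most one point of $\C$.

\begin{proof}
If $g$ is of class $\EuM$, apply Proposition~\ref{prop:suff}(1), identifying $\C$ with $\R^2$.

For the converse we may assume $a=0$ and $b=1$. Let $K\subseteq U$ be compact. Let $A\ge1$ bound $g$, $g-1$, and their reciprocals on $K_\delta$, and let $R$ satisfy \ref{lem:adm}(a) on $K_\delta$ for these four functions. Put $\varepsilon=\min\{\delta,1/(80A)\}$. For $x\in K$, $|v|=1$, and $k\ge1$ consider
\begin{equation}\label{eq:u}
u(t)=g(x+\varepsilon tv/R_k),\qquad t\in[-1,1].
\end{equation}
Lemma~\ref{lem:zero} applies to $u$ and to $u-1$. Hence $T_ku$ omits $0$ and $1$ on the unit disk. By Schottky's theorem $|T_ku|\le B$ for $|z|\le1/2$, with $B$ independent of $x$, $v$, and $k$. Cauchy's estimates and \eqref{eq:P} give
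\[
|g|_{j,K}\le B(2eR_k/\varepsilon)^j,\qquad1\le j\le k.
\]
So \ref{lem:adm}(b) holds with the admissible sequence $2eBR/\varepsilon$.
\end{proof}

A nowhere vanishing function is locally an exponential. Hence the next theorem determines the units of $\EM(U,\C)$.

\begin{theorem}\label{thm:units}
Let $h:U\to\C$ be smooth. Then $e^h$ and $e^{-h}$ are both of class $\EM$ if and only if $h$ is of class $\EtM$.
\end{theorem}

\begin{proof}
Suppose that $g=e^h$ and $1/g$ are of class $\EM$. Choose $A$, $R$, $\varepsilon$ as above for these two functions and define $u$ by \eqref{eq:u}. On the unit disk $P=T_ku$ has no zero, and $|P/P(0)|\le A(A+2)3^k$ by \eqref{eq:T} and \eqref{eq:B}. So $\phi=\log(P/P(0))$ is holomorphic there, with $\phi(0)=0$ and $\operatorname{Re}\phi\le Ck$. By Carath\'eodory's inequality its Taylor coefficients are bounded by $2Ck$. Those of orders $1,\dots,k$ agree with the coefficients of $h(x+\varepsilon tv/R_k)$. Therefore $|h|_{j,K}\le2Ck(eR_k/\varepsilon)^j$ for $1\le j\le k$, and \ref{lem:adm}(c) applies.

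Conversely, assume \ref{lem:adm}(c) for $h$. For $x\in K$ and $|v|=1$, the Taylor polynomial $p$ of order $k$ of $t\mapsto h(x+tv)-h(x)$ is bounded by $k$ on $D(0,1/(2R_k))$. Cauchy's estimates for $e^{\pm p}$ give $|d_v^ke^{\pm h}(x)|\le|e^{\pm h(x)}|\,k!\,(2eR_k)^k$.
\end{proof}

\section{Inverse functions in $\EM$}\label{sec:inv}

Suppose that $P$ and $Q$ have degree $k$ and that $Q\circ P$ is exponentially close to the identity on an interval. The argument of Lemma~\ref{lem:zero} is now useless, because $Q\circ P$ has degree $k^2$. We exploit instead that $P$ and $Q$ have fewer than $2k$ critical points together.

The method is modeled on Thurston's contraction principle for the push-forward of quadratic differentials, see \cite{DH,Epstein}. We use quartic differentials, for which any overlap of sheets causes a definite loss of mass. A formal relative of our problem is Furter's rigidity conjecture, see \cite{EE}; no result on it is used.

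For a rational function $q$ let $\cA(q):=\int_\C|q|^{1/2}$, with respect to area.

\begin{lemma}\label{lem:push}
Let $P$ be a polynomial, and let $x_1,\dots,x_N$ be points with distinct images and $P'(x_i)\ne0$. Set
\[
q(z)=\sum_i\frac{c_i}{z-x_i},\qquad P_*q(w):=\sum_i\frac{c_iP'(x_i)^{-3}}{w-P(x_i)},
\]
and assume that $q/(P')^4$ has no pole at the zeros of $P'$. Then $\cA(P_*q)\le\cA(q)$. If every point of a disk $D$ has two distinct preimages at which $|q/(P')^4|\ge b$, then
\[
\cA(P_*q)+\tfrac12\sqrt b\,\operatorname{area}(D)\le\cA(q).
\]
\end{lemma}

\begin{proof}
The function $w\mapsto\sum_{P(z)=w}q(z)/P'(z)^4$ is holomorphic off a finite set and tends to $0$ at infinity. Since $q/(P')^4$ has poles only at the $x_i$, it is locally bounded off the points $P(x_i)$. Near $P(x_i)$ only the branch through $x_i$ can be unbounded, and its polar part is $c_iP'(x_i)^{-3}/(w-P(x_i))$. By Liouville's theorem the function equals $P_*q$.

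By the change of variables $w=P(z)$,
\[
\cA(q)=\int_\C\ \sum_{P(z)=w}\Big|\frac{q(z)}{P'(z)^4}\Big|^{1/2}.
\]
Both assertions follow, because the square root is subadditive and
\[
\sqrt{a_1}+\sqrt{a_2}-\sqrt{a_1+a_2}\ge(2-\sqrt2)\sqrt b\qquad\text{for }a_1,a_2\ge b.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:rigid}
There is an absolute constant $\varepsilon_0\in(0,1/2]$ with the following property. Let $P,Q$ be complex polynomials of degree at most $k$, and let $f=Q\circ P$. Assume that $P'(0)=1$, $f(0)=0$, and
\[
|P'|\le2,\qquad|f'-1|\le\varepsilon_0^k\qquad\text{on }[-1,1].
\]
Then $P$ is injective on the unit disk.
\end{proposition}

\begin{proof}
The constants $C$ and $B$ below are absolute. In particular they do not depend on $\varepsilon_0$, which is chosen last. Put $\eta=\varepsilon_0^k$, $N=8k$, $x_i=i/N$, and $y_i=f(x_i)$ for $1\le i\le N$. Since $\operatorname{Re}f'\ge1/2$ on $[-1,1]$, the $y_i$ are distinct and $f'(x_i)\ne0$. Hence the $P(x_i)$ are distinct, $P'(x_i)\neq0$, and $Q'(P(x_i))\ne0$.

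On $q=\sum_ic_i/(z-x_i)$ we impose the following conditions:
\begin{itemize}
\item $\sum_ic_ix_i^\nu=0$ for $\nu=0,1,2,3$;
\item $q/(P')^4$ has no pole at the zeros of $P'$;
\item $P_*q/(Q')^4$ has no pole at the zeros of $Q'$.
\end{itemize}
These are at most $4+8(k-1)<N$ homogeneous linear equations for the $c_i$. Fix a solution with $\max_i|c_i|=1$.

\begin{claim}\label{cl:1}
We have $\cA(q)<\infty$ and $\cA(q)-\cA(P_*q)\le Ck\eta^{1/8}$.
\end{claim}

By the first condition, $q(z)=z^{-4}\sum_ic_ix_i^4/(z-x_i)$. So $|q(z)|\le2N|z|^{-5}$ for $|z|\ge2$, and
\[
\int_{|z|>T}|q|^{1/2}\le CkT^{-1/2},\qquad T\ge2.
\]
By Lemma~\ref{lem:push}, applied to $Q$ and $P_*q$, the function
\[
\tilde q(z):=Q_*P_*q(z)=\sum_i\frac{c_if'(x_i)^{-3}}{z-y_i}
\]
satisfies $\cA(\tilde q)\le\cA(P_*q)$. Since $|y_i-x_i|\le\eta$ and $|1-f'(x_i)^{-3}|\le C\eta$,
\[
|q-\tilde q|^{1/2}\le C\eta^{1/2}\sum_i\Big(\frac1{|z-x_i|}+\frac1{|z-y_i|}+\frac1{|z-y_i|^{1/2}}\Big).
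\]
The integral of the right-hand side over $|z|\le T$ is at most $Ck\eta^{1/2}T^{3/2}$. Thus
\[
\cA(q)\le\cA(\tilde q)+Ck\big(\eta^{1/2}T^{3/2}+T^{-1/2}\big),
\]
and $T=2\eta^{-1/4}$ gives the claim.

\begin{claim}\label{cl:2}
For an absolute constant $B\ge2$, the functions $q,q',P',P''$ are bounded by $B^k$ on $3/2\le|z|\le7/2$, and there is $r\in[2,3]$ such that $|q|\ge B^{-k}$ and $|P'|\ge B^{-k}$ on $|z|=r$.
\end{claim}

On the annulus $|q|\le2N$ and $|q'|\le4N$. The upper bounds for $P'$ and $P''$ follow from \eqref{eq:B} and Cauchy's estimates.

For every polynomial $p\ne0$ and $|x|\le1$,
\begin{equation}\label{eq:min}
\int_2^3\log\min_{|z|=r}|p(z)|\,dr\ge\log|p(x)|-4\deg p.
\end{equation}
Indeed, it suffices to consider a factor $z-a$, and $\int_2^3\log\frac{|r-|a||}{1+|a|}\,dr\ge-4$ for all $a\in\C$, as one sees by distinguishing $|a|\le4$ and $|a|>4$.

Let $\Pi=\prod_i(z-x_i)$ and choose $i$ with $|c_i|=1$. The polynomial $q\Pi$ has degree less than $N$, and its modulus at $x_i$ is
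\[
|\Pi'(x_i)|=\frac{(i-1)!\,(N-i)!}{N^{N-1}}\ge(2e)^{-N}.
\]
Add the inequalities \eqref{eq:min} for $q\Pi$ at $x_i$ and for $P'$ at $0$. As $|\Pi|\le4^N$ for $|z|\le3$, we find $r\in[2,3]$ with
\[
\min_{|z|=r}|q|\cdot\min_{|z|=r}|P'|\ge C^{-k}.
\]
Together with the upper bounds this proves the claim, after enlarging $B$.

\medskip
Now suppose that $P(\zeta_1)=P(\zeta_2)$ for two distinct points of the circle $|z|=r$. Let $\tau=B^{-2k}/2$. By Claim~\ref{cl:2}, on $D(\zeta_i,\tau)$ we have $|P'-P'(\zeta_i)|\le|P'(\zeta_i)|/2$ and $|q|\ge B^{-k}/2$. By (U), $|\zeta_1-\zeta_2|\ge\tau$. So the disks $D(\zeta_i,\tau/2)$ are disjoint, and, again by (U), the image of each contains $D(P(\zeta_1),B^{-3k}/8)$. Lemma~\ref{lem:push} with $b=B^{-5k}/2$ and Claim~\ref{cl:1} give
\[
\tfrac1{100}B^{-9k}\le\cA(q)-\cA(P_*q)\le Ck\,\varepsilon_0^{k/8}.
\]
If $\varepsilon_0$ is small enough, this is false for every $k\ge1$. Hence $P$ is injective on the circle $|z|=r$. By the argument principle it is injective on $D(0,r)$.
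\end{proof}

\begin{theorem}\label{thm:inverse}
Let $g$ be a smooth diffeomorphism between open intervals. Then $g$ and $g^{-1}$ are both of class $\EM$ if and only if $g$ is of class $\EuM$.
\end{theorem}

In particular, such diffeomorphisms of a given interval form a group, even if $\EM$ is not stable under composition.

\begin{proof}
One direction is Proposition~\ref{prop:suff}(2). Assume that $g$ and $h=g^{-1}$ are of class $\EM$. Let $K$ be compact and $L=g(K)$. Let $A\ge1$ bound $g'$, $1/g'$, $g''$ on $K_\delta$ and $h''$ on $L_\delta$. Let $R$ satisfy \ref{lem:adm}(a) for $g$ on $K_\delta$ and for $h$ on $L_\delta$. For $k\ge2$ put
\[
c=\min\Big\{\frac\delta{2A},\ \frac1{2A^3},\ \Big(\frac{\varepsilon_0}{8A}\Big)^2\Big\},\qquad r=cR_k^{-k/(k-1)},\qquad\beta=\Big(\frac{\varepsilon_0}8\Big)^k.
\]
For $x\in K$ define $G$ on $[-1,1]$ and $H$ on $[-2,2]$ by \eqref{eq:GH}. On these intervals
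\[
|G''|,\,|H''|\le\tfrac12,\qquad|G^{(k)}|,\,|H^{(k)}|\le k!\,A^kc^{k-1}\le k!\,\beta.
\]
In particular $|G|,|G'|\le3/2$ and $|H'|\le2$.

Let $P=T_kG$ and $Q=T_kH$. By \eqref{eq:T}, $P$ and $P'$ map $[-1,1]$ into $[-2,2]$. Using $H'(G)G'=1$ and \eqref{eq:T} we obtain, on $[-1,1]$,
\begin{align*}
|(Q\circ P)'-1|&\le|Q'(P)-H'(P)|\,|P'|+|H'(P)-H'(G)|\,|P'|+|H'(G)|\,|P'-G'|\\
&\le(2k2^k+2+4k)\beta\le8^k\beta=\varepsilon_0^k.
\end{align*}
By Proposition~\ref{prop:rigid}, $P$ is univalent on the unit disk. As $P(0)=0$ and $P'(0)=1$, Koebe's growth theorem gives $|P(z)|\le|z|/(1-|z|)^2\le2$ for $|z|\le1/2$. By Cauchy's estimates,
\[
|g|_{j,K}\le A2^{j+1}r^{1-j}\le(4AR_k/c)^j,\qquad1\le j\le k.
\]
The resulting bound also holds for $j=k=1$, and \ref{lem:adm}(b) applies.
\end{proof}

\section{Composition from the right in $\EM$}\label{sec:right}

\begin{theorem}\label{thm:main}
Let $\fM$ be a weight matrix satisfying $(\fM_{[C^\omega]})$ and let $g=(g_1,\dots,g_m):U\to V$ be smooth. The following are equivalent:
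\begin{enumerate}
\item $f\circ g\in\EM(U)$ for all $f\in\EM(V)$.
\item $f\circ g\in\EM(U)$ for all $f\in C^\omega(V)$.
\item $g_\nu$ and $1/(1+g_\nu^2)$ belong to $\EM(U)$ for $1\le\nu\le m$.
\item $g$ is of class $\EuM$.
\end{enumerate}
If $g$ is a diffeomorphism of intervals, they are also equivalent to:
\begin{enumerate}
\item[(5)] $g$ and $g^{-1}$ are of class $\EM$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)\Rightarrow(3)$ is clear.

$(3)\Rightarrow(4)$ Since $\EM(U)$ is an algebra, $1/(g_\nu\mp i)=(g_\nu\pm i)/(1+g_\nu^2)$ is of class $\EM$. Apply Theorem~\ref{thm:picard}.

$(4)\Rightarrow(1)$ is Proposition~\ref{prop:suff}, and $(4)\Leftrightarrow(5)$ is Theorem~\ref{thm:inverse}.
\end{proof}

Consequently $\EuM(U)$ is the largest inverse closed unital subalgebra of $\EM(U)$. Letting $g$ vary, we recover the characterization of \cite{RS14}, with no assumption on derivatives. Recall that $M$ has the (FdB)-property if, for some $C$, we have $M_jM_{\alpha_1}\cdots M_{\alpha_j}\le C^{|\alpha|}M_{|\alpha|}$ for all $j\ge1$ and $\alpha\in\N_{>0}^j$.

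\begin{corollary}\label{cor:class}
The following are equivalent:
\begin{enumerate}
\item $\EM$ is stable under composition.
\item $\EM$ is holomorphically closed.
\item $\EM$ is inverse closed.
\item $\EM=\EuM$.
\end{enumerate}
For $\fM=\{M\}$ they are also equivalent to each of:
\begin{enumerate}
\item[(5)] There is $C$ with $(M^{\flat(c)}_j)^{1/j}\le C(M^{\flat(c)}_k)^{1/k}$ for all $1\le j\le k$.
\item[(6)] $M^{\flat(c)}$ has the (FdB)-property.
\end{enumerate}
\end{corollary}

It is stated in \cite[Section~3]{Poeschel} that (5) does not imply (6) in general. As this is at variance with the corollary, we check that implication directly on the sequence.

\begin{proof}
$(1)\Rightarrow(2)\Rightarrow(3)$ is clear, and $(3)\Rightarrow(4)\Rightarrow(1)$ follows from Theorem~\ref{thm:main}. For the rest we may assume $M=M^{\flat(c)}$, by \ref{ssec:reg}(1), and after rescaling $M\ge1$. Then $(4)\Leftrightarrow(5)$ is \ref{ssec:reg}(2), and $(6)\Rightarrow(1)$ is \cite[Proposition~3.1]{RS14}.

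$(5)\Rightarrow(6)$ Let $3\le j\le k$, $l=\min\{2j,k\}$, and $\theta=(j-2)/(l-2)\le j/l$. Weak log-convexity gives $j!M_j\le(2M_2)^{1-\theta}(l!M_l)^\theta$, and $l!^\theta\le l^j\le(2e)^jj!$. So $M_j\le C^jM_l^\theta$. If $l=k$, then $\theta\le(j-1)/(k-1)$. If $l=2j$, then $M_l^\theta\le m_{2j}^{j-1}\le(Cm_k)^{j-1}$. In both cases
\[
M_j\le C^jM_k^{(j-1)/(k-1)},
\]
and this is trivial for $j\le2\le k$. Multiplying these bounds for the indices $j,\alpha_1,\dots,\alpha_j$, with $k=|\alpha|$, gives (6).
\end{proof}

\begin{examples}\label{ex}
(1) \emph{One omitted value does not suffice in Theorem~\ref{thm:picard}.} Choose integers $a_n\ge0$ with $a_0=0$, $|a_{n+1}-a_n|=1$, $a_n\to\infty$, and $\sup_{n<n'}(a_n-a_{n'})=\infty$. Let $k_0=1$, $k_{n+1}=2^{k_n^2}$, and $b_k=a_n$ for $k_n\le k<k_{n+1}$. Then $b_k\le k$, and $|b_i-b_k|\le1+\log_2(k/i)$ for $i\le k$. Define
\[
\mu_k=\max_{1\le i\le k}i2^{b_i}\in[k2^{b_k},2k2^{b_k}],\qquad M_k=\frac{\mu_1\cdots\mu_k}{k!}.
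\]
This sequence is weakly log-convex, and $M_{k+1}\le2^{k+2}M_k$, so the class is stable under derivation. Moreover $\log_2m_k=b_k+O(1)$. Hence $m_k\to\infty$ and \ref{cor:class}(5) fails.

Let $j\le k$. If $k<2^{j^2}$, then $b_j\le b_k+1$. Otherwise $k^{1/j}\ge2^j\ge2^{b_j}$. Thus $m_j\le Ck^{1/j}m_k$, which gives $\cE^{[\widetilde M]}=\cE^{[M]}$. By \ref{ssec:reg}(2) there is a real $h\in\cE^{[M]}(\R)\setminus\cE^{[\underline M]}(\R)$. By Theorem~\ref{thm:units}, $g=e^h$ and $1/g$ are of class $\cE^{[M]}$. But $g$ is not of class $\cE^{[\underline M]}$, since otherwise $h=\log g$ would be.

(2) \emph{Theorem~\ref{thm:inverse} fails in dimension two.} With the same $h$, the shear $(x,y)\mapsto(x,y+h(x))$ and its inverse are of class $\cE^{[M]}$, but not of class $\cE^{[\underline M]}$.
\end{examples}

\subsection{Classes that do not contain $C^\omega$}
We say that a smooth $g:U\to\R^m$ \emph{operates on $\EM$ from the right} if $f\circ g\in\EM(U)$ for all $f\in\EM(\R^m)$. Without $(\fM_{[C^\omega]})$ reciprocals are no longer available, and we use powers instead.

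\begin{lemma}\label{lem:power}
Let $s\ge1$, $k\ge1$, and $l=\lceil2k/3\rceil$. Let $u$ be smooth on $[-1,1]$, with $|u|\le1$ and $|(u^j)^{(k)}|\le k!\,(90s^2)^{-k}$ for $1\le j\le l$. Then $|u^{(p)}(0)|\le17\,p!\,s^{3/2-p}$ for $p\le k$.
\end{lemma}

\begin{proof}
Let $P_j=T_k(u^j)$. By \eqref{eq:T}, on $[-1,1]$ we have $|P_j|\le3$ for $j\le l$, and $|P_1P_j-P_{j+1}|\le10(90s^2)^{-k}$ for $j<l$. By \eqref{eq:B}, on $|z|\le s$,
\[
|P_1P_j-P_{j+1}|\le1,\qquad|P_l|\le3(3s)^k.
\]
If $w=|P_1(z)|\ge2$ at such a point, induction gives $|P_j(z)|\ge(w-1)^j$ for $j\le l$. Hence $|P_1|\le1+3(3s)^{3/2}\le17s^{3/2}$ on $|z|\le s$. Apply Cauchy's estimates.
\end{proof}

\begin{theorem}\label{thm:small}
Let $\fM$ be any weight matrix, $M$ any positive sequence, and $g:U\to\R^m$ smooth.
\begin{enumerate}
\item If $\liminf m^\lambda_k>0$ for all $\lambda$, then $g$ operates on $\EM$ from the right if and only if $g$ is of class $\EuM$.
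\item If $\liminf m_k=0$, then $g$ operates on $\cE^{[M]}$ from the right if and only if $g$ is locally affine.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\gamma$ be a component of $g$ and let $K\subseteq U$ be compact. We shall use that the monomials satisfy, for every positive sequence $M$,
\begin{equation}\label{eq:mono}
\|y^j\|^M_{[-B,B],\sigma}\le(B+1/\sigma)^j/M^*_j,\qquad M^*_j:=\min_{i\le j}M_i.
\end{equation}

(1) By Theorem~\ref{thm:main} only the Beurling case remains, with $\liminf m_k^{\lambda_0}<\infty$ for some $\lambda_0$. Then $\cE^{(\underline\fM)}=\cE^{(1)}$, the class of the constant sequence $1$.

Suppose that $g$ operates. Given $s\ge1$, choose $\rho>0$ with $\rho\liminf m_k^{\lambda_0}<1/(90s^2)$. The seminorm $f\mapsto\|f\circ\gamma\|^{M^{\lambda_0}}_{K_\delta,\rho}$ is finite and lower semicontinuous on the Fr\'echet space $\cE^{(1)}(\R)$, hence continuous. By \eqref{eq:mono} there are $C$ and $A>\sup_{K_\delta}|\gamma|$ such that
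\[
|\gamma^j|_{k,K_\delta}\le CA^j\rho^kM_k^{\lambda_0}\qquad\text{for all }j,k.
\]
So for infinitely many $k$ Lemma~\ref{lem:power} applies to all the functions
\begin{equation}\label{eq:ug}
u(t)=\gamma(x+\delta tv)/A,\qquad x\in K,\ |v|=1.
\end{equation}
It yields $|\gamma|_{p,K}\le17As^{3/2}(e/(\delta s))^p$ for all $p$. As $s$ and $K$ were arbitrary, $\gamma\in\cE^{(1)}(U)$.

Conversely, let $g$ be of class $\cE^{(1)}$ and $f\in\cE^{(\fM)}(\R^m)$. Fix $\lambda$ and choose $c\in(0,1]$ with $m_k^\lambda\ge c$ for all $k$. Given $\sigma>0$, there is $A>0$ with $|g|_{p,K}\le A\sigma^p$ for all $p$. For $y\in g(K)$ and $|v|=1$, the function $u(t)=f(y+Atv)$ satisfies $|u|\le C$ and $|u^{(k)}|\le Ck!M_k^\lambda$ on $[-1,1]$, with $C$ independent of $y,v,k$. By \eqref{eq:T}--\eqref{eq:P},
\[
A^j|f|_{j,g(K)}\le3C(3e/c)^kM^\lambda_k,\qquad1\le j\le k.
\]
Now \eqref{eq:F} gives $|f\circ g|_{k,K}\le3C(6e\sigma/c)^kM_k^\lambda$, as required.

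(2) Locally affine mappings clearly operate. Suppose that $g$ operates. The closed absolutely convex sets $\{f:\|f\circ\gamma\|^M_{K_\delta,\rho}\le\rho\}$, $\rho=1,2,\dots$, cover the Fr\'echet space $\cE^{(M)}(\R)$. By Baire's theorem one of them is a neighborhood of $0$. By \eqref{eq:mono} there are $C$, $\rho$, and $A>\sup_{K_\delta}|\gamma|$ such that
\[
|\gamma^j|_{k,K_\delta}\le CA^j\rho^kM_k/M^*_{l(k)},\qquad j\le l(k):=\lceil2k/3\rceil.
\]
We claim that $\liminf(M_k/M^*_{l(k)})^{1/k}=0$. Otherwise $M_k\ge c^kM^*_{l(k)}$ for some $c\in(0,1]$ and all $k\ge1$. Since $l(k)\le3k/4$ for $k\ge12$, induction then gives $M_k\ge M^*_{12}\,c^{4k}$ for all $k$, contrary to the hypothesis.

So for every $s\ge1$ Lemma~\ref{lem:power} applies to \eqref{eq:ug} with some $k\ge2$, and $|u''(0)|\le34s^{-1/2}$. Here $A$ does not depend on $s$. Hence $\gamma''=0$ on $K$.
\end{proof}

\section{Composition from the left in $\EM$}\label{sec:left}

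We return to the assumption $(\fM_{[C^\omega]})$, and we let $\fN=\{N^\mu\}$ be an arbitrary weight matrix. A smooth $F:V\to\R$ \emph{operates from $\EM$ to $\cE^{[\fN]}$} if $F\circ g\in\cE^{[\fN]}(U)$ for all $g:U\to V$ of class $\EM$, all $U\subseteq\R^n$, and all $n$. By \ref{ssec:reg}(1) it is no restriction that the rows of $\fM$ are weakly log-convex. For sequences $M,N$ and $\sigma>0$ define
\[
(N:M)^\sigma_j:=\inf_{\alpha\in\N_{>0}^j}\frac{\sigma^{|\alpha|-j}N_{|\alpha|}}{\prod_{\nu:\,\alpha_\nu\ge2}M_{\alpha_\nu}}\in[0,N_j],\qquad j\ge1.
\]

\begin{lemma}\label{lem:test}
Let $F$ operate from $\EM$ to $\cE^{[\fN]}$ and let $K\subseteq V$ be compact. Let $\theta\in\EM(\R,\C)$ satisfy $\theta(0)=0$ and $\theta^{(p)}(0)=i^pp!L_p$ with $L_p\ge0$ for $p\ge1$. Then there are a function $\Phi$ of class $\cE^{[\fN]}$ and a compact subset $K'$ of its domain such that
\[
|F|_{j,K}\,L_{\alpha_1}\cdots L_{\alpha_j}\le(9e)^k|\Phi|_{k,K'},\qquad\alpha\in\N_{>0}^j,\quad k=|\alpha|.
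\]
\end{lemma}

\begin{proof}
The mapping $g(y,a,b,t)=y+a\operatorname{Re}\theta(t)+b\operatorname{Im}\theta(t)$, with $y,a,b\in\R^m$, is of class $\EM$. Let $\Phi=F\circ g$ on $g^{-1}(V)$ and $K'=\{(y,a,b,0):y\in K,\ |a|,|b|\le1\}$. Fix $y\in K$ and $|v|=1$. By Fa\`a di Bruno's formula,
\[
\psi(\xi,\eta):=\frac1{k!}\,\partial_t^k\Phi(y,\xi v,\eta v,0)
\]
is a polynomial of degree at most $k$, and its complex extension satisfies
\[
\psi(z,iz)=i^k\sum_{j=1}^kz^j\,\frac{d_v^jF(y)}{j!}\sum_{\alpha\in\N_{>0}^j,\,|\alpha|=k}L_{\alpha_1}\cdots L_{\alpha_j}.
\]
By \eqref{eq:B} in each variable, $|\psi|\le9^k|\Phi|_{k,K'}$ on the unit bidisk. Estimate the coefficient of $z^j$ and use \eqref{eq:P}.
\end{proof}

\begin{theorem}\label{thm:left}
Let $\fM$ satisfy $(\fM_{[C^\omega]})$ and have weakly log-convex rows. A smooth $F:V\to\R$ operates from $\EM$ to $\cE^{[\fN]}$ if and only if, for each compact $K\subseteq V$,
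\begin{equation}\label{eq:left}
|F|_{j,K}\le C\rho^j(N^\mu:M^\lambda)^\sigma_j\qquad\text{for all }j\ge1,
\end{equation}
with the quantifiers $\forall\lambda\ \exists\mu,\rho,\sigma,C$ in the Roumieu case and $\forall\mu,\rho\ \exists\lambda,\sigma,C$ in the Beurling case.
\end{theorem}

\begin{proof}
\emph{Necessity.} We adapt Bang's characteristic function, see \cite{Bang} and \cite[2.9]{RS14}. Given weakly log-convex sequences $W(p)$, $p\ge1$, with $W(p)_k\le W(1)_k$ for $k\ge1$, put
\[
\theta(t)=\sum_{p\ge1}\frac{p!\,W(p)_p}{(2\kappa_p)^p}\,(e^{i\kappa_pt}-1),\qquad\kappa_p=\frac{(p+1)W(p)_{p+1}}{W(p)_p}.
\]
By log-convexity, for $k\ge1$ the $k$th derivative of the $p$th term is bounded by $2^{-p}k!\,W(p)_k$. So $\theta$ is smooth, and $\theta^{(p)}(0)=i^pp!L_p$ with $L_p\ge2^{-p}W(p)_p$.

In the Roumieu case take $W(p)=M^\lambda$ for all $p$. Lemma~\ref{lem:test} gives $\mu$ and $C$ with $|F|_{j,K}\prod_\nu M^\lambda_{\alpha_\nu}\le C^{|\alpha|}N^\mu_{|\alpha|}$, which implies \eqref{eq:left}.

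In the Beurling case suppose that the condition fails for some $K$, $\mu$, and $\rho$. We may assume $\rho\le1$. Choose $\lambda_1\ge\lambda_2\ge\cdots$ in $\Lambda$ such that each $\lambda\in\Lambda$ is at least some $\lambda_n$, and put $W^n_p=n^{1-p}M^{\lambda_n}_p$. No $C$ works for $\lambda=\lambda_n$ and $\sigma=n$. Hence there are $\alpha^n\in\N_{>0}^{j_n}$, with $k_n=|\alpha^n|$ strictly increasing, such that
\[
|F|_{j_n,K}\prod_{\nu:\,\alpha^n_\nu\ge2}W^n_{\alpha^n_\nu}>\rho^{j_n}N^\mu_{k_n}.
\]
Take $W(p)=W^n$ for $k_{n-1}<p\le k_n$, where $k_0=0$. For each $n$, the function $\theta$ is the sum of an entire function and a function whose $k$th derivative is bounded by $k!W^n_k$ for $k\ge1$. So $\theta$ is of class $\cE^{(\fM)}$. Moreover $L_p\ge2^{-p}W_p^n$ for $p\le k_n$. Lemma~\ref{lem:test} gives $c>0$ with $|\Phi|_{k_n,K'}\ge c^{k_n}N^\mu_{k_n}$ for all $n$. This is impossible, since $\Phi$ is of class $\cE^{(\fN)}$.

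\emph{Sufficiency.} Let $g:U\to V$ be of class $\EM$, let $L\subseteq U$ be compact, and $K=g(L)$. Abbreviate $g_p=|g|_{p,L}$. In the Roumieu case choose $\lambda$ and $A$ with $g_1\le A$ and $g_p\le A^pM_p^\lambda$ for $p\ge2$. Then \eqref{eq:F} and \eqref{eq:left} give $|F\circ g|_{k,L}\le C(A(\rho+\sigma))^kN_k^\mu$.

In the Beurling case let $\mu$ and $\tau>0$ be given. Put $A=\max\{1,g_1\}$ and $\rho=\tau/A$, and choose $\lambda,\sigma,C$ accordingly. Set $W_1=1$ and $W_p=(\tau/\sigma)^{p-1}M_p^\lambda$ for $p\ge2$. Then \eqref{eq:left} says that
\[
|F|_{j,K}\,A^jW_{\alpha_1}\cdots W_{\alpha_j}\le C\tau^{|\alpha|}N^\mu_{|\alpha|},\qquad\alpha\in\N_{>0}^j.
\]
Choose $p_0\ge2$ and $B\ge1$ with $g_p\le W_p$ for $p\ge p_0$ and $g_p\le B$ for $p<p_0$. Since $m_k^\lambda\to\infty$, we have $D:=\sup_{d\ge0}B^d/W_{d+1}<\infty$.

Given $\alpha\in\N_{>0}^j$, let $d$ be the sum of $\alpha_\nu-1$ over the entries with $2\le\alpha_\nu<p_0$. There are at most $d$ such entries. If there are any, replace one of them by $d+1$ and the others by $1$. The resulting $\alpha'\in\N_{>0}^j$ satisfies $|\alpha'|=|\alpha|$ and
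\[
\prod_\nu g_{\alpha_\nu}\le DA^j\prod_\nu W_{\alpha'_\nu}.
\]
So \eqref{eq:F} gives $|F\circ g|_{k,L}\le CD(2\tau)^kN_k^\mu$.
\end{proof}

In Example~\ref{ex}(1) the exponential function operates on a class that is not stable under composition. If the roots fail to be almost increasing in a stronger sense, only the obvious functions remain.

\begin{corollary}
Let $M$ be weakly log-convex with $C^\omega\subseteq\cE^{[M]}$, and assume $\sup_j\limsup_{p\to\infty}m_p/m_{jp}=\infty$. If $V$ is connected, then a smooth $F:V\to\R$ operates from $\cE^{[M]}$ to $\cE^{[M]}$ if and only if it is a polynomial.
\end{corollary}

\begin{proof}
Polynomials operate on every unital algebra. If $F$ operates and $K\subseteq V$ is a closed ball, then \eqref{eq:left} gives $|F|_{j,K}M_p^j\le C\rho^j\sigma^{jp-j}M_{jp}$ for $p\ge2$. So $|F|_{j,K}>0$ implies $\limsup_pm_p/m_{jp}\le\sigma$. Hence $F^{(j)}=0$ on $K$ for some $j$.
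\end{proof}

\section{Composition from the right in $\cE^{[\omega]}$}\label{sec:om}

A \emph{weight function} is a continuous increasing $\omega:[0,\infty)\to[0,\infty)$, vanishing on $[0,1]$, such that $\omega(2t)=O(\omega(t))$, $\log t=o(\omega(t))$, and $\varphi(x)=\omega(e^x)$ is convex. Let $\varphi^*$ be the Young conjugate of $\varphi$. By \cite[5.15]{RS14}, $\cE^{[\omega]}=\cE^{[\fW]}$ for the matrix $\fW=\{\Omega^\rho:\rho>0\}$ given by
\[
k!\,\Omega_k^\rho=\exp\big(\varphi^*(\rho k)/\rho\big)=\sup_{t>0}t^ke^{-\omega(t)/\rho}.
\]
We assume $\omega(t)=O(t)$ in the Roumieu case and $\omega(t)=o(t)$ in the Beurling case. By the same result, $\fW$ then satisfies $(\fM_{[C^\omega]})$, and the roots of each row are bounded away from $0$. Put
\[
\bar\omega(t):=\sup_{a\ge1}\frac{\omega(at)}a,\qquad\omega^\sharp:=\max\{0,\bar\omega-\bar\omega(1)\}.
\]
We have $\bar\omega\ge\omega$ and $\bar\omega(bt)\le b\bar\omega(t)$ for $b\ge1$, and $\bar\omega(e^x)$ is convex. So $\omega^\sharp$ is a weight function, and it is again $O(t)$, respectively $o(t)$. It is equivalent to the least concave majorant of $\omega$.

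\begin{theorem}
We have $\cE^{[\underline\fW]}=\cE^{[\omega^\sharp]}$. Thus, for $\cE^{[\omega]}$, the conditions of Theorem~\ref{thm:main} hold if and only if $g$ is of class $\cE^{[\omega^\sharp]}$.
\end{theorem}

\begin{proof}
We have $C^\omega\subseteq\cE^{[\omega^\sharp]}\subseteq\cE^{[\omega]}$. Since $\omega^\sharp(bt)\le Cb\,\omega^\sharp(t)$ for $b\ge1$ and large $t$, the class $\cE^{[\omega^\sharp]}$ is stable under composition, by \cite[6.3, 6.5]{RS14}. So its elements satisfy \ref{thm:main}(2), and $\cE^{[\omega^\sharp]}\subseteq\cE^{[\underline\fW]}$.

For the converse fix $M=\Omega^\rho$ and let $a,t,k\ge1$. With $X=eat/(km_k)$ we have $((at)^k/(k!M_k))^{1/a}\le X^{k/a}$. If $k<a$, then $X^{k/a}\le Ct$. If $k\ge a$, then $j=\lceil k/a\rceil\le\min\{k,2k/a\}$, and hence
\[
\mathcal T_{\underline M}(2et)\ge\max\Big\{1,\Big(\frac{2et}{jm_k}\Big)^j\Big\}\ge\max\{1,X^j\}\ge X^{k/a}.
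\]
Therefore $\mathcal T_M(at)^{1/a}\le Ct\,\mathcal T_{\underline M}(2et)$, with $C$ independent of $a$ and $t$.

For $s\ge1$ we have $\omega(s)/\rho=\sup_{x\ge0}(x\log s-\varphi^*(\rho x)/\rho)$. Rounding $x$ down gives $\log\mathcal T_M(s)\ge\omega(s)/\rho-\log s$. Taking $s=at$ and the supremum over $a$, we obtain
\[
\log\mathcal T_{\underline M}(2et)\ge\bar\omega(t)/\rho-2\log t-C,\qquad t\ge1.
\]
Now $\omega^\sharp(2et)\le2e\,\bar\omega(t)$, $\log t=o(\bar\omega(t))$, and $2e<6$. It follows that $\log\mathcal T_{\underline M}\ge\omega^\sharp/(6\rho)-C$ on $(0,\infty)$. Consequently
\[
k!\,(\underline M)^{\flat(c)}_k\le e^C\sup_{t>0}t^ke^{-\omega^\sharp(t)/(6\rho)}.
\]
As $\rho$ was arbitrary, \ref{ssec:reg}(1) gives $\cE^{[\underline\fW]}\subseteq\cE^{[\omega^\sharp]}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bang} T.~Bang, \emph{Om quasi-analytiske Funktioner}, Thesis, University of Copenhagen, 1946.

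\bibitem{Bruna} J.~Bruna, \emph{On inverse-closed algebras of infinitely differentiable functions}, Studia Math. \textbf{69} (1980/81), 59--68.

\bibitem{Cartan} H.~Cartan, \emph{Sur les classes de fonctions d\'efinies par des in\'egalit\'es portant sur leurs d\'eriv\'ees successives}, Actual. Sci. Ind. 867, Hermann, Paris, 1940.

\bibitem{DH} A.~Douady and J.~H.~Hubbard, \emph{A proof of Thurston's topological characterization of rational functions}, Acta Math. \textbf{171} (1993), 263--297.

\bibitem{EE} E.~Edo and A.~van den Essen, \emph{The Strong Factorial Conjecture}, arXiv:1304.3956.

\bibitem{Epstein} A.~Epstein, \emph{Infinitesimal Thurston rigidity and the Fatou--Shishikura inequality}, Stony Brook IMS preprint, 1999.

\bibitem{FG} C.~Fern\'andez and A.~Galbis, \emph{Superposition in classes of ultradifferentiable functions}, Publ. Res. Inst. Math. Sci. \textbf{42} (2006), 399--419.

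\bibitem{Fuerdoes} S.~F\"urd\"os, \emph{The Kotake--Narasimhan theorem in general ultradifferentiable classes}, arXiv:2212.11905.

\bibitem{Komatsu} H.~Komatsu, \emph{The implicit function theorem for ultradifferentiable mappings}, Proc. Japan Acad. Ser. A \textbf{55} (1979), 69--72.

\bibitem{Poeschel} J.~P\"oschel, \emph{On ultradifferentiable functions}, arXiv:1605.07528.

\bibitem{RS14} A.~Rainer and G.~Schindl, \emph{Composition in ultradifferentiable classes}, Studia Math. \textbf{224} (2014), 97--131; arXiv:1210.5102.

\bibitem{RS16} A.~Rainer and G.~Schindl, \emph{Equivalence of stability properties for ultradifferentiable function classes}, RACSAM \textbf{110} (2016), 17--32; arXiv:1407.6673.

\bibitem{Rudin} W.~Rudin, \emph{Division in algebras of infinitely differentiable functions}, J. Math. Mech. \textbf{11} (1962), 797--809.

\bibitem{Siddiqi} J.~A.~Siddiqi, \emph{Inverse-closed Carleman algebras of infinitely differentiable functions}, Proc. Amer. Math. Soc. \textbf{109} (1990), 357--367.

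\end{thebibliography}

\end{document}
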